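\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmap}{Theorem A'}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Hilbert schemes and Severi strata]{Hilbert schemes of points on a locally planar curve\\
and the Euler obstructions and multiplicities\\ of the Severi strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

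\begin{document}

\begin{abstract}
Shende's formula expresses the Euler numbers of the Hilbert schemes of points on a locally planar curve through the multiplicities of the Severi strata in a versal deformation. We show that the formula is false in general: it holds if and only if every singularity of the curve is of type ADE. At an ordinary quadruple point it predicts $28$ for a multiplicity which is $30$.

The formula is true for all curves once multiplicities are replaced by local Euler obstructions, as G\"ottsche and Shende found. We give a short proof of this version, using neither compactified Jacobians nor generic slices. The ADE criterion comes from the same tangent space computation.
\end{abstract}

\maketitle

\section{Introduction}

Consider a flat projective family $\cC \to \Lambda$ whose base is a smooth complex variety and whose fibres are integral, locally planar curves of arithmetic genus $g$. For $h \le g$, the \emph{Severi stratum} $\Lambda_h$ is the reduced closed subvariety over which the geometric genus is at most $h$. Fix $\lambda \in \Lambda$, and let $\tilde g$ be the geometric genus of $\cC_\lambda$. The family is \emph{locally versal} at $\lambda$ if it deforms the singular points of $\cC_\lambda$ versally and independently. We write $\deg_\lambda$ for multiplicity at $\lambda$, and $C^{[n]}$ for the Hilbert scheme of $n$ points on a curve $C$.

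In a locally versal family, the multiplicity of $\Lambda_{g-1}$ is a sum of Milnor numbers. Fantechi, G\"ottsche and van Straten \cite{FGvS} identified the multiplicity of $\Lambda_0$ with the Euler number of the compactified Jacobian. The main theorem of Shende's paper \cite[Theorem A]{S} extends both facts to all strata. It asserts that
\begin{equation}\label{eq:shende}
\sum_{n=0}^\infty q^n \chi(\cC_\lambda^{[n]}) \;=\; \sum_{h=\tilde g}^{g} q^{g-h}(1-q)^{2h-2}\, \deg_\lambda \Lambda_h .
\end{equation}
Su, Xie and Yu \cite{SXY} report, on Shende's information, that Lemma 18 of \cite{S} is incorrect, and add that they know of no counterexample to (\ref{eq:shende}).

Our aim was a simpler proof of (\ref{eq:shende}). There can be none at full strength, because \emph{Equation (\ref{eq:shende}) is false}. It fails for the quintic $x^4+y^4+x^5=0$ in the family of all plane quintics; Section \ref{sec:quadruple} checks this by an elementary count. We therefore prove two things in its place: the correct formula for all curves, and Equation (\ref{eq:shende}) for exactly those curves which satisfy it.

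The correct formula involves MacPherson's local Euler obstruction $\Eu$. It is due to G\"ottsche and Shende \cite[Theorem 47]{GS}.

\begin{thma}
If $\cC \to \Lambda$ is locally versal at $\lambda$, then
\[
\sum_{n=0}^\infty q^n \chi(\cC_\lambda^{[n]}) \;=\; \sum_{h=\tilde g}^{g} q^{g-h}(1-q)^{2h-2}\, \Eu_{\Lambda_h}(\lambda) .
\]
\end{thma}

For the local form, let $c$ be a reduced plane curve germ with delta invariant $\delta$ and $b$ branches. Let $c^{[n]}$ be its punctual Hilbert scheme and $(\VV,[c])$ the base of a versal deformation. Let $\VV_h \subset \VV$ be the closure of the locus of curves whose singularities are exactly $\delta-h$ nodes.

\begin{thmap}
With this notation,
\[
\sum_{n=0}^\infty q^n \chi(c^{[n]}) \;=\; \sum_{h=0}^{\delta} q^{\delta-h}(1-q)^{2h-b}\, \Eu_{\VV_h}([c]) .
\]
\end{thmap}

We follow the outline of \cite{GS}: expand the left side in Euler obstructions, and find the coefficients on nodal curves. The geometric input is the next statement, in which $\pi_n : \cC^{[n]} \to \Lambda$ is the relative Hilbert scheme.

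\begin{thmb}
If $\cC \to \Lambda$ is locally versal at $\lambda$, then $\cC^{[n]}$ is smooth along $\cC_\lambda^{[n]}$. Moreover, there is one subspace $E \subset T_\lambda \Lambda$, of codimension at most $g-\tilde g$, which lies in the image of $d\pi_n$ at every point of $\cC_\lambda^{[n]}$.
\end{thmb}

The analogue for compactified Jacobians is in \cite{FGvS}, and it is carried over to Hilbert schemes by the Abel--Jacobi map in \cite[Proposition 14, Corollary 15]{S}. The argument of \cite{GS} takes its smoothness results from these two papers. Our simplification is a direct proof of Theorem B, by writing down the required tangent vectors. The resulting proof of Theorem A needs no compactified Jacobians, no generic slices, and no dimension estimates for Hilbert schemes of singular curves. Nor does it need the Serre duality argument of \cite[Appendix B]{PT}, which shows in advance that only $h \ge \tilde g$ can occur. No result of \cite{S} or \cite{GS} is used.

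The same tangent vectors control the difference between Euler obstruction and multiplicity.

\begin{thmc}
Suppose $\cC \to \Lambda$ is locally versal at $\lambda$, and let $\tilde g \le h \le g$.
\begin{enumerate}
\item If all singularities of $\cC_\lambda$ are of type ADE, then $\Eu_{\Lambda_h}(\lambda) = \deg_\lambda \Lambda_h$.
\item If some singularity is not of type ADE, then $\Eu_{\Lambda_h}(\lambda) < \deg_\lambda \Lambda_h$ for $h=g-2$ or for $h=g-3$.
\item For arbitrary singularities, $\Eu_{\Lambda_h}(\lambda) = \deg_\lambda \Lambda_h$ when $h \in \{g,\, g-1,\, \tilde g+1,\, \tilde g\}$.
\end{enumerate}
In particular, Equation (\ref{eq:shende}) holds if and only if all singularities of $\cC_\lambda$ are of type ADE. Its local form \cite[Theorem A']{S} holds if and only if $c$ is of type ADE.
\end{thmc}

The cases $h=g,\, g-1,\, \tilde g$ of part (3) recover known facts, the last in essence the theorem of \cite{FGvS}. The rest of Theorem C, and the counterexample, appear to be new.

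Section \ref{sec:background} lists the standard facts we use. Section \ref{sec:proof} deduces Theorems A and A' from Theorem B, which is proved in Section \ref{sec:smoothness}. Theorem C is proved in Section \ref{sec:ade}. Section \ref{sec:quadruple} treats the quadruple point without using Theorems A, B or C.

\section{Background}\label{sec:background}

\subsection*{Versal families}
Let $C=\cC_s$ be a fibre. We write $\delta(C)$ for the difference between its arithmetic and geometric genera, $\fj \subset \oO_C$ for its Jacobian ideal, and $\fc \subset \oO_C$ for its conductor. As $C$ is Gorenstein, $\fc$ has colength $\delta(C)$.

Near a point of $C$, the family is given analytically by one equation $F(x,y,s')=0$ with $s' \in \Lambda$. We put $f=F(x,y,s)$. Differentiating along $v \in T_s\Lambda$ defines the Kodaira--Spencer map
\[
\kappa : T_s \Lambda \to \oO_C/\fj, \qquad v \mapsto \partial_v F .
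\]
Local versality at $s$ means that $\kappa$ is surjective. In that case, for an ideal $J \supset \fj$ we set
\[
T(J) := \kappa^{-1}(J/\fj) \subset T_s\Lambda .
\]
This subspace determines $J$, and its codimension is the colength of $J$.

Local versality is an open condition. We shrink $\Lambda$ so that it holds everywhere, and then have the following \cite{DH,T,GLS}.

\begin{itemize}
\item[(V1)] Near any $s$, the deformation of the singular points of $\cC_s$ is pulled back, by a submersion, from the product of their miniversal deformations.
\item[(V2)] The stratum $\Lambda_{g-k}$ is empty or of pure codimension $k$. It is the closure of the locus $\Lambda^+_{g-k}$ of curves whose singularities are exactly $k$ nodes.
\end{itemize}

If the singularities of $\cC_s$ are $r$ nodes, then by (V1) they are deformed as $xy=t_i$, where $t_1,\dots,t_r$ are part of a coordinate system at $s$. So near $s$ the stratum $\Lambda_{g-k}$ is a union of $\binom{r}{k}$ smooth branches.

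\subsection*{Euler obstructions}
To a reduced, pure dimensional closed subvariety $S \subset \Lambda$, MacPherson \cite{MP} attaches a constructible function $\Eu_S$ on $\Lambda$. We use two general properties.

\begin{itemize}
\item[(E1)] The function $\Eu_S$ is $0$ off $S$ and $1$ at smooth points of $S$. Its value depends only on the analytic germ of $S$, is additive over the components of the germ, and is unchanged on multiplying by a smooth germ. The $\Eu_S$ with $S$ irreducible form a basis for the constructible functions \cite{MP}.
\item[(E2)] Let $\pi : X \to \Lambda$ be any proper map of smooth varieties, and expand the function $s \mapsto \chi(\pi^{-1}(s))$ as $\sum a_S \Eu_S$ in this basis. Suppose $a_S \neq 0$ and $s$ is a smooth point of $S$. Then each covector at $s$ which kills $T_sS$ kills the image of $d\pi_z$ for some $z \in \pi^{-1}(s)$.
\end{itemize}

Property (E2) is the usual bound on the characteristic cycle of a proper pushforward \cite[Proposition 5.4.4]{KS}, together with the fact that the characteristic cycle of $\Eu_S$ is, up to sign, the conormal variety of $S$. See \cite{K}, or \cite[\S 1.1]{MS} for this formulation.

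\subsection*{Nodal curves}
Sort the subschemes of a curve $C$ by their support, and apply Macdonald's formula \cite{Ma} to the smooth locus $C^{\mathrm{sm}}$. If $c_i$ are the singular germs, this gives
\begin{equation}\label{eq:product}
\sum_n q^n \chi(C^{[n]}) = (1-q)^{-\chi(C^{\mathrm{sm}})} \prod_i \sum_n q^n \chi(c_i^{[n]}) .
\end{equation}

\begin{lemma}\label{lem:nodal}
Theorem A holds if $\cC_\lambda$ is smooth or nodal.
\end{lemma}

\begin{proof}
The torus $(\CC^*)^2$ acts on the node $xy=0$. Its fixed ideals of colength $n \ge 1$ are the $n$ ideals $(x^i,y^{n+1-i})$ with $1 \le i \le n$. So each node contributes the factor $1+q/(1-q)^2$ to (\ref{eq:product}). If there are $r$ nodes, the smooth locus has Euler number $2-2(g-r)-2r=2-2g$. The left side of Theorem A is therefore
\[
(1-q)^{2g-2}\left(1+\frac{q}{(1-q)^2}\right)^{r} = \sum_{k=0}^r \binom{r}{k} q^k (1-q)^{2(g-k)-2} .
\]
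Since $\Lambda_{g-k}$ has $\binom{r}{k}$ smooth branches at $\lambda$, its Euler obstruction is $\binom{r}{k}$ by (E1).
\end{proof}

\section{The proof of Theorem A}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
Fix $n$. By Theorem B the space $\cC^{[n]}$ is smooth, so (E2) applies to the expansion
\[
\chi(\cC_s^{[n]}) = \sum_S a_S \Eu_S(s) .
\]
Suppose $a_S \ne 0$. Take a general point $s \in S$ and put $k=\delta(\cC_s)$, so that $S \subset \Lambda_{g-k}$. Let $E \subset T_s\Lambda$ be as in Theorem B. By (E2), every covector which kills $T_sS$ kills $E$. Hence $E \subset T_sS$, and $\codim S \le k$. By (V2), $S$ is an irreducible component of $\Lambda_{g-k}$.

Now regard both sides of Theorem A as functions of $\lambda$. On the right we may sum over $0 \le h \le g$, as the added terms vanish. By the previous paragraph, the difference between the coefficients of $q^n$ on the two sides has the form $\sum b_S \Eu_S$, where $S$ runs over components of Severi strata.

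If some $b_S$ is nonzero, choose such an $S$ of largest dimension. At a general point of $S$ the difference equals $b_S$, by (E1). But the curve over this point is smooth or nodal by (V2), so the difference is zero by Lemma \ref{lem:nodal}. Thus all $b_S$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem A']
By finite determinacy and Bertini's theorem, for large $d$ there is an integral plane curve $C$ of degree $d$ whose only singularity is isomorphic to $c$. For large $d$ the family $\Lambda$ of integral curves of degree $d$ is locally versal at $C$. By (V1), the germs $\Lambda_{\tilde g+h}$ and $\VV_h$ agree up to smooth factors, so they have the same Euler obstruction and the same multiplicity. Since $\chi(C^{\mathrm{sm}})=2-2\tilde g-b$, Equation (\ref{eq:product}) shows that Theorem A' is Theorem A divided by $(1-q)^{2\tilde g-2+b}$.
\end{proof}

\section{Smoothness of relative Hilbert schemes}\label{sec:smoothness}

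Let $\oO=\CC\{x,y\}$, with maximal ideal $\fm$, and let $R=\oO/(f)$ be a reduced curve germ with normalization $\widetilde R$. Let $I \subset R$ be an ideal of finite colength, and $\hat I \subset \oO$ its preimage. We write $R:I$ for the set of $w$ in the total fraction ring of $R$ with $wI \subset R$. Define an ideal $J(I)$, with $I \subset J(I) \subset R$, by
\[
J(I)/I := \{\, \eta(f) \mid \eta \in \Hom_\oO(\hat I, R/I) \,\} .
\]

\begin{lemma}\label{lem:key}
The ideal $J(I)$ contains
\begin{enumerate}
\item the derivatives $\partial_x f$ and $\partial_y f$;
\item the product $I \cdot (R:I)$;
\item the conductor of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Leibniz rule, $\partial_x$ and $\partial_y$ induce $\oO$-linear maps $\hat I \to R/I$.

(2) The ideal $I$ is spanned by nonzerodivisors. So it suffices to treat $e=uw$, where $u \in I$ is a nonzerodivisor and $w \in R:I$. Then $eI \subset uR$. Lift $e$ and $u$ to $\oO$. For each $\phi \in \hat I$ we can write
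\[
e\phi = \alpha u + \beta f .
\]
Since $u$ and $f$ are coprime, $\beta$ is unique modulo $u$, hence modulo $\hat I$. So $\eta(\phi) := \beta \bmod \hat I$ is well defined and $\oO$-linear. For $\phi=f$ we may take $\alpha=0$ and $\beta=e$. Thus $\eta(f)=e$.

(3) A general linear combination $u$ of generators of $I$ has, on each branch, the least order attained in $I$. So $u$ is a nonzerodivisor and $I \subset u\widetilde R$. If $e$ is in the conductor, then $(e/u)I \subset e\widetilde R \subset R$. Hence $e = u \cdot (e/u)$ lies in $I\cdot(R:I)$.
\end{proof}

\begin{remark}
The product $I\cdot(R:I)$ is the trace ideal of $I$. It is known in commutative algebra that it contains the conductor, and that these ideals annihilate Ext modules; see \cite{W,D}. Lemma \ref{lem:key} is an explicit instance of this.
\end{remark}

For a finite subscheme $Z \subset \cC_s$ with ideal $I_Z$, let $J_Z \supset I_Z$ be the ideal sheaf obtained by applying $J$ at each point. By Lemma \ref{lem:key},
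\begin{equation}\label{eq:contains}
J_Z \supset \fj + \fc .
\end{equation}

\begin{proposition}\label{prop:tangent}
The space $\cC^{[n]}$ is smooth at $(s,Z)$, and the image of $d\pi_n$ there is $T(J_Z)$.
\end{proposition}

\begin{proof}
We start from the standard description of the tangent space, as in \cite[\S 4]{S}. Near the support of $Z$, embed $\cC$ as a hypersurface $F=0$ in $\Lambda \times U$, where $U$ is a disjoint union of balls in $\CC^2$. The Hilbert scheme $U^{[n]}$ is smooth \cite{Fo}, with tangent space $\Hom(\hat I_Z,\oO_Z)$ at $Z$. Near $(s,Z)$, the space $\cC^{[n]}$ is the zero scheme in $\Lambda \times U^{[n]}$ of the section which $F$ induces in the tautological bundle with fibre $\oO_Z$. The derivative of this section is
\begin{equation}\label{eq:derivative}
T_s\Lambda \oplus \Hom(\hat I_Z,\oO_Z) \to \oO_Z, \qquad (v,\eta) \mapsto \partial_v F - \eta(f) .
\end{equation}
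The second summand has image $J_Z/I_Z$. The first surjects onto $\oO_{\cC_s}/J_Z$, because $J_Z \supset \fj$ and $\kappa$ is surjective. So (\ref{eq:derivative}) is surjective, and $\cC^{[n]}$ is smooth at $(s,Z)$. A vector $v$ lifts to the kernel of (\ref{eq:derivative}) exactly when $\partial_v F \in J_Z$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $E=T(\fj+\fc)$. Its codimension is at most the colength $g-\tilde g$ of $\fc$. Now apply Proposition \ref{prop:tangent} and (\ref{eq:contains}).
\end{proof}

\section{ADE singularities}\label{sec:ade}

Let $S \subset \Lambda$ be reduced and pure dimensional. Its Nash blowup $\hat S$ is the closure of the set of pairs $(s,T_sS)$, with $s$ a smooth point, in the Grassmann bundle of $T\Lambda$. Let $\hat T$ be the tautological bundle, and $N \subset \hat S$ the scheme theoretic fibre over $\lambda \in S$. In terms of the Segre class of $N$,
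\begin{equation}\label{eq:segre}
\Eu_S(\lambda) = \int c(\hat T) \cap s(N,\hat S), \qquad \deg_\lambda S = \int s(N,\hat S) .
\end{equation}
The first formula is due to Gonz\'alez-Sprinberg and Verdier \cite{Go}, \cite[Example 4.2.9]{Fu}. The second is the birational invariance of Segre classes \cite[Proposition 4.2, \S 4.3]{Fu}.

\begin{lemma}\label{lem:nash}
If $N$ is finite, then $\Eu_S(\lambda)=\deg_\lambda S$. If $\dim N=1$, then $\Eu_S(\lambda)<\deg_\lambda S$.
\end{lemma}

\begin{proof}
The first claim is immediate from (\ref{eq:segre}). Suppose $\dim N=1$, and let $N_i$ be the curves in $N$. The one dimensional part of $s(N,\hat S)$ is $\sum e_i[N_i]$ with all $e_i>0$ \cite[Example 4.3.4]{Fu}. Therefore
\[
\Eu_S(\lambda)-\deg_\lambda S = \sum_i e_i \deg (\hat T|_{N_i}) .
\]
Each $N_i$ is a complete curve in a Grassmannian of subspaces of $T_\lambda\Lambda$, so the tautological subbundle has negative degree on it.
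\end{proof}

For Severi strata, $N$ records how nodes can collide. Let $\Sigma_k \subset \cC^{[k]}$ be the closure of the set of pairs $(s,\Sing \cC_s)$ with $s \in \Lambda^+_{g-k}$. Let $\Sigma_k(\lambda) \subset \cC_\lambda^{[k]}$ be its reduced fibre.

\begin{proposition}\label{prop:limits}
Every $Z \in \Sigma_k(\lambda)$ satisfies $J_Z=I_Z$. In particular $I_Z \supset \fj+\fc$, and $Z$ is supported at singular points. The map $Z \mapsto T(I_Z)$ is a bijective morphism from $\Sigma_k(\lambda)$ to the fibre over $\lambda$ of the Nash blowup of $\Lambda_{g-k}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:tangent}, the corank of $d\pi_k$ at $(s,Z)$ is the colength of $J_Z$. This is at most $k$, with equality exactly when $J_Z=I_Z$. So the locus $D \subset \cC^{[k]}$ where $J_Z=I_Z$ is closed. On $D$ the differential has constant rank, so its image $T(I_Z)$ defines a morphism from $D$ to the Grassmann bundle. This morphism is injective, since $T(J)$ determines $J$.

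Let $s \in \Lambda^+_{g-k}$ and $Z=\Sing \cC_s$. At each node $\hat I_Z=\fm$ and $f \in \fm^2$, so every $\eta(f)$ vanishes and $(s,Z) \in D$. In the coordinates of Section \ref{sec:background}, both $T(I_Z)$ and $T_s\Lambda_{g-k}$ are given by $dt_1=\dots=dt_k=0$. It follows that $\Sigma_k \subset D$. As $\Sigma_k$ is proper over $\Lambda$, its image is the closure of the set of these pairs $(s,T_s\Lambda_{g-k})$. By (V2), this closure is the Nash blowup.
\end{proof}

So we must bound the dimension of $\Sigma_k(\lambda)$. We use two classical facts about a reduced plane curve germ $R=\oO/(f)$.

\begin{itemize}
\item[(S1)] If the germ is of type ADE, its completion has only finitely many isomorphism classes of torsion free modules of rank one \cite{GK}.
\item[(S2)] If it is not of type ADE, then either $f \in \fm^4$, or $f \in (y,x^2)^3$ in suitable coordinates \cite[\S I.2.4]{GLS}.
\end{itemize}

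Note also that, by Lemma \ref{lem:key}(2),
\begin{equation}\label{eq:trace}
J(I)=I \quad \Longrightarrow \quad (R:I)\cdot I \subset I .
\end{equation}
That is, $I$ is a trace ideal. For finiteness questions about such ideals, compare \cite{KK}.

\begin{proof}[Proof of Theorem C(1)]
We may complete $R$, as this does not affect ideals of finite colength. Suppose $I$ and $I'$ are fixed by $J$ and isomorphic as $R$-modules. Then $I'=wI$ for some $w \in R:I$, so $I' \subset I$ by (\ref{eq:trace}). By symmetry $I'=I$. Hence, by (S1), only finitely many ideals are fixed by $J$ at each singular point. So every $\Sigma_k(\lambda)$ is finite, and Proposition \ref{prop:limits} and Lemma \ref{lem:nash} apply.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
If $\cC_\lambda$ has a point of multiplicity at least $4$, let $p$ be such a point and put $k=2$. Otherwise let $p$ be a point which is not of type ADE, choose coordinates at $p$ with $f \in (y,x^2)^3$, and put $k=3$. By Proposition \ref{prop:limits} and Lemma \ref{lem:nash}, it suffices to show that $\dim \Sigma_k(\lambda)=1$.

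\emph{The dimension is at least one.} For $a \in \CC$ put $u=y-ax^{k-1}$, and let $Z_a$ be the length $k$ scheme at $p$ with ideal $(u,x^k)$. These schemes are distinct. We have $f \in (u,x^k)^2$: for $k=2$ because $\fm^2 \subset (u,x^2)$, and for $k=3$ because
\[
(y,x^2)^3 = (u^3,\, u^2x^2,\, ux^4,\, x^6) \subset (u,x^3)^2 .
\]
Write $f=\alpha u^2+\beta u x^k+\gamma x^{2k}$, and deform it to
\[
\alpha u^2 + (\beta+t')\,u\,(x^k-t) + \gamma\,(x^k-t)^2 .
\]
For small $t \neq 0$, the functions $u$ and $x^k-t$ are local coordinates at each of their $k$ common zeros. For all but finitely many $t'$, the deformed curve has nodes at these points. As $t \to 0$, the set of these points tends to $Z_a$.

By versality this deformation is induced from $\cC \to \Lambda$. So $(\lambda,Z_a)$ is a limit of pairs $(s,Z)$ in which $Z$ consists of $k$ nodes of $\cC_s$. Each such pair lies in $\Sigma_k$, since by (V1) we can keep these nodes and smooth all other singularities. Thus $Z_a \in \Sigma_k(\lambda)$ for every $a$.

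\emph{The dimension is at most one.} Members of $\Sigma_k(\lambda)$ are supported on the finite set $\Sing \cC_\lambda$. The length two subschemes of the plane supported at a given point form a $\PP^1$. This settles the case $k=2$. For $k=3$, it leaves only those $Z$ which are supported at a single point.

For such a $Z$, either $\hat I_Z=\fm^2$, or $\hat I_Z=(u,v^3)$ for some local coordinates $u,v$. In the second case $\hat I_Z/\hat I_Z^2$ is free over $\oO_Z$. So the vanishing of all $\eta(f)$ forces
\[
f \in \hat I_Z^2 \subset (u^2)+\fm^4 .
\]
When $k=3$, every point of the curve has multiplicity at most $3$. Hence the linear part of $u$ divides the leading form of $f$, and $Z$ is tangent to one of finitely many lines. The curvilinear schemes of length three with a given support and tangent line form an affine line.
\end{proof}

\begin{proof}[Proof of Theorem C(3)]
Put $\delta=g-\tilde g$. We show that $\Sigma_k(\lambda)$ is finite for $k=0,1,\delta,\delta-1$. For $k \le 1$ this holds because $\Sing \cC_\lambda$ is finite. For $k=\delta$, the inclusion $I_Z \supset \fc$ forces $I_Z=\fc$.

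For $k=\delta-1$, the ideal $I_Z$ differs from $\fc$ at just one point, where its stalk $I$ satisfies $\dim I/\fc=1$. By (\ref{eq:trace}), $A=R:I$ is the ring of multipliers of $I$ into itself, so $R \subset A \subset \widetilde R$. Duality for the Gorenstein ring $R$ gives $I=R:A$ and $\dim \widetilde R/A=1$. The annihilator of the $A$-module $\widetilde R/A$ thus has colength one in $A$, and is an ideal of colength two in $\widetilde R$. Together with the constants it spans $A$. Since $\widetilde R$ has finitely many ideals of colength two, there are finitely many possible $A$, and so finitely many $I$.
\end{proof}

The last two assertions of Theorem C follow from parts (1) and (2) and Theorem A, because the series $q^{g-h}(1-q)^{2h-2}$ are linearly independent. One passes to the local form as in the proof of Theorem A'.

\section{The ordinary quadruple point}\label{sec:quadruple}

Let $c$ be the germ of $f=x^4+y^4$, so that $\delta=6$ and $b=4$. The space $\VV$ of polynomials of degree at most $4$ gives a versal deformation at $f$, as it surjects onto $\oO/(x^3,y^3)$. The schemes $c^{[0]}$, $c^{[1]}$, $c^{[2]}$ are a point, a point, and $\PP^1$. If we write $d_h=\deg_f \VV_h$, the local form of (\ref{eq:shende}) says that
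\[
(1-q)^4(1+q+2q^2) \equiv (1-q)^{12} + d_5\, q(1-q)^{10} + d_4\, q^2 \pmod{q^3} .
\]
The left side is congruent to $1-3q+4q^2$. So the formula requires $d_5=9$ and $d_4=4-66+90=28$.

\begin{proposition}\label{prop:thirty}
The stratum $\VV_4$ of two-nodal curves has multiplicity $30$ at $f$.
\end{proposition}

\begin{proof}
Let $W \subset \VV$ be the closure of the set of polynomials with squarefree quartic part whose zero locus in $\CC^2$ has two nodes and no other singularity. All critical points of a polynomial near $f$ are near the origin, so the germ of $W$ at $f$ is $\VV_4$. Let $P$ be a general plane through $f$, so that the multiplicity is the intersection number $(W \cdot P)_f$. The directions of $P$ are spanned by $1+\cdots$ and $\ell+\cdots$, where $\ell=x+\gamma y$ with $\gamma$ general, and the dots are terms of higher order. For $G \in \VV$, let $P_G$ be the plane $\{G+u+v\ell \mid u,v \in \CC\}$.

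\emph{Step 1: $P_f$ meets $W$ only at $f$.} For $v \neq 0$, the function $f+v\ell$ has nine nondegenerate critical points, given by $4x^3=-v$ and $4y^3=-\gamma v$. The critical value at such a point is $\frac34 v(x+\gamma y)$. So the critical values are $e_i v^{4/3}$, with nine constants $e_i$ which are distinct for general $\gamma$. For $v=0$ and $u \ne 0$ the curve is smooth. Hence each member of $P_f$ other than $f$ is smooth or has a single node.

\emph{Step 2: $(W\cdot P)_f=(W\cdot P_f)_f$.} The map $\sigma_t(G)=t^4G(x/t,y/t)$ multiplies monomials of degree $d$ by $t^{4-d}$. It fixes $f$ and preserves $W$, and $\sigma_tP \to P_f$ as $t \to \infty$. Use the norm in which the monomials are orthonormal, and choose a closed ball $B$ about $f$ with $W \cap P \cap B=\{f\}$. For $t \ge 1$ we have $\sigma_t^{-1}B \subset B$, and so $W \cap \sigma_tP \cap B=\{f\}$. By Step 1 and conservation of number, for large $t$,
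\[
(W\cdot P_f)_f=(W\cdot \sigma_tP)_f=(W\cdot P)_f .
\]

\emph{Step 3: counting in a nearby plane.} Let $G$ be general and close to $f$; all counts below are made near $f$. By versality, singular curves other than those with one node, two nodes, or one cusp occur in codimension at least $3$. The general translate $P_G$ avoids them and is transverse to the three remaining strata. Say it contains $M$ two-nodal curves and $K$ cuspidal curves. Then $M=(W\cdot P_f)_f$, and the singularities of the discriminant curve in $P_G$ are $M$ ordinary nodes and $K$ ordinary cusps.

Let $p_i(v)$ be the nine critical points of $G+v\ell$ and $\theta_i(v)$ the critical values. The discriminant curve is $\prod_i (u+\theta_i(v))=0$. The slopes $d\theta_i/dv=\ell(p_i)$ are bounded, so no branch is tangent to a line $v=\text{constant}$. Consequently the holomorphic function
\[
\Delta_G(v)=\prod_{i<j}\bigl(\theta_i(v)-\theta_j(v)\bigr)^2
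\]
has two zeros for each node, three for each cusp, and no others. By Step 1, $\Delta_f$ is a nonzero multiple of $(v^{4/3})^{72}=v^{96}$. Therefore
\[
2M+3K=96 .
\]

The critical points of the functions $G+v\ell$ sweep out the curve $\Gamma=\{\partial_yG=\gamma\,\partial_xG\}$, which is smooth for general $G$. On $\Gamma$ we have $v=-\partial_xG$, and the local degree of $v$ at a point is the Milnor number of that critical point. The Hessian determinant of $G$ cuts out the ramification divisor of $v$. So it has a simple zero at each of the $K$ cusps and no other zero on $\Gamma$. For $G=f$, these two curves are $y^3=\gamma x^3$ and $x^2y^2=0$, which meet with multiplicity $12$. Hence $K=12$ and $M=30$.
\end{proof}

\begin{example}
Let $C$ be the projective quintic $x^4+y^4+x^5=0$. It is integral and rational, with $g=6$. Its only singularity is the origin, where it is isomorphic to $c$, and the family of plane quintics is locally versal at $C$. By (\ref{eq:product}), its series is
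\[
(1-q)^2(1+q+2q^2+\cdots)=1-q+q^2+\cdots .
\]
The strata $\Lambda_6$, $\Lambda_5$, $\Lambda_4$ have multiplicities $1$, $9$, $30$ at $C$, the second being the Milnor number. So the right side of (\ref{eq:shende}) is $1-q+3q^2+\cdots$.
\end{example}

\begin{remark}
The proof in \cite{S} rests on the claim \cite[Theorem B]{S} that $\cC^{[k]}$ stays smooth over a generic $k$-dimensional disc through $\lambda$. At a point $p$ of multiplicity at least $4$, this fails for $k=2$ and for every disc. Indeed, the tangent plane of the disc contains a vector $v \neq 0$ with $\partial_vF(p)=0$. Then $\partial_vF$ vanishes on some length two scheme $Z$ at $p$. Since $f \in \hat I_Z^2$, all $\eta(f)$ vanish, and the map (\ref{eq:derivative}) for the disc has rank at most one. The four dimensional total space thus has a tangent space of dimension at least five at $Z$.
\end{remark}

\end{document}
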